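\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\uM}{\underline{M}}

\title{Algorithms, Rents, and the Price of Democracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When citizens vote on the rewards and fines attached to an algorithm's decisions, they use them both to improve behavior and to take money from one another. Penn and Patty (2023) analyze this conflict with two behaviors, where the median voter is decisive. This paper determines its cost, up to universal constant factors, with any finite number of behaviors, multidimensional log-concave private costs, and unrestricted budget-balanced stakes. Two-party competition over the stakes has a mixed equilibrium, and in every equilibrium the welfare loss is of the order of a single statistic. That statistic depends only on the shares of the behaviors and the rates of substitution between them at the efficient policy. The upper bound comes from a supermajority theorem: in a contest between any two policies, one of which is sufficiently more wasteful, about $e^{-1/e}\approx 69\%$ of voters or more prefer the other. This fraction is sharp. The results give an explicit formula for the order of the loss from electoral competition over nonlinear income taxes. They also show that one election over the stakes of $n$ independent classifiers loses a bounded amount in total, whereas $n$ separate votes lose an amount proportional to $n$.
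\end{abstract}

\section{Introduction}

A speed camera, an audit rule, or a risk score affects behavior through the consequences attached to its verdicts. The public seldom has a say in how such an algorithm works, but it often has a say in those consequences. \citet{PP23} show how much this matters. In their model each person either complies with a rule or does not, a designer chooses a classifier, and a majority chooses the budget-balanced reward for a favorable classification. So long as the classifier responds to behavior at all, the voters can offset the designer's choice. They do not, however, choose efficiently. The median voter treats the people who behave differently from her as a monopolist treats its customers.

How costly is it, then, to put incentives under democratic control? Two behaviors are too few to tell. People choose how fast to drive, how much to earn, what to report, and which measurements to game. A schedule of stakes is therefore a multidimensional policy, and each additional behavior creates additional minorities to tax. There is no longer a median voter, and majority rule in many dimensions is known to be capable of leading almost anywhere \citep{McKelvey76}. One might expect the waste to grow with the number of distinctions that the algorithm can draw.

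This paper shows that the number of distinctions plays no role of its own. I keep Penn and Patty's payoffs, their budget constraint, and their assumption of log-concave costs. I allow any finite set of behaviors and let two office-seeking parties propose any stakes they like. The main result (Theorem \ref{Th:Main}) is that, for any classifier that can statistically distinguish the behaviors, an equilibrium exists and \emph{every} equilibrium satisfies
\[
c\,\Lambda\;\le\;\text{expected welfare loss}\;\le\;C\,\Lambda .
\]
Here $c$ and $C$ are positive absolute constants. The number $\Lambda$ measures how much redistribution a small departure from efficient incentives achieves, relative to the distortion it causes. It can be computed from first derivatives of behavior at one policy. Thus the order of the loss is known without solving either the multidimensional screening problem that each party faces or the game between the parties.

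The two inequalities have different sources. The lower bound holds because some majority can always secure a rent of order $\Lambda$, so a party that reliably proposed nearly efficient stakes would lose. The upper bound holds because people can change their behavior to collect a reward meant for someone else. This limits how narrowly the cost of waste can be concentrated. Theorem \ref{Th:Super} identifies the exact limit: when waste is large relative to $\Lambda$, it must harm roughly $69\%$ of the population, however the schedule is constructed.

\subsection{Related Literature}

The paper connects work on classification with endogenous behavior to work on electoral competition and on the aggregation of preferences.

\paragraph{Classification and Behavior.} Strategic classification \citep{Hardt16} and performative prediction \citep{Perdomo20} study algorithms that alter the data they receive. Since their 2023 paper, \citet{PP26a} have treated stakes as an instrument of fairness, and \citet{PP26b} have characterized a designer's optimal rule with many behaviors and a fixed reward. Neither paper has voters choose the stakes.

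\paragraph{Electoral Competition.} \citet{MR81} obtain a majority winner by restricting taxes to be linear. Removing that restriction is a long-standing difficulty; see \citet{Berliant22} for a survey. \citet{CO07} prove that mixed equilibria exist for nonlinear taxes when incomes do not respond to taxation. \citet{BB13} solve the game with incentive constraints and two types of voter. \citet{BW17}, building on work of R\"oell, restrict the ballot to schedules that are ideal for some voter, and \citet{BTW22} use a model with partisanship and probabilistic turnout. A different approach lets parties target transfers at individuals \citep{Myerson93,CS09}. With such transfers available, \citet{BB16} find that equilibrium policies maximize surplus. Here transfers can depend only on behavior, so all redistribution distorts. I know of no earlier result that determines the order of the equilibrium loss in this case for a general class of many-type economies. That rents invite waste is an idea of \citet{Tullock67}, and \citet{BM03} argue that less elastic tax bases can increase total deadweight cost. Theorem \ref{Th:Main} gives both ideas a quantitative form.

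\paragraph{Log-Concavity and Aggregation.} \citet{CN91a} show that, with log-concave types and utility linear in type, no proposal beats the mean voter's favorite by more than a $64\%$ majority. Their argument uses the fact that the supporters of a proposal form a half-space. That fails when voters adapt their behavior to the policy, and Theorem \ref{Th:Super} needs a different proof. The log-concavity of choice probabilities, which I use throughout, follows \citet{CN91b}. Mathematically, $\Lambda$ is a Poincar\'e-type constant, and the passage between local and global quantities is in the spirit of \citet{Milman09}. The proofs also borrow the least-solution constructions used for assignment markets \citep{DG85} and divisible sandpiles \citep{LP09}, and the dyadic truncation method of \citet{Mazya85}.

\section{The Model}

There is a unit mass of \textbf{individuals}. Each chooses a \textbf{behavior} from a finite set $B$ with $|B|\ge2$, and privately knows her vector of \textbf{costs}, $\gamma\in\R^B$. Her behavior generates a noisy signal, and a \textbf{classifier} $\delta$ maps the signal into a finite set of \textbf{decisions}. Let $P_\delta(b,d)$ be the probability that behavior $b$ leads to decision $d$. As in \citet{PP23}, this probability is the same for everyone. The \textbf{stakes}, $r$, specify a reward $r_d\in\R$ for each decision.

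\subsection{Timing of Decisions}

First the designer chooses $\delta$. The results do not depend on his objective, so I leave it unspecified. Two parties then simultaneously propose stakes, and the individuals vote, knowing their costs. Finally the winning proposal takes effect, individuals choose their behaviors, and they are classified.

\subsection{Individual Preferences}

Behavior $b$ earns the expected reward $\rho_b=\sum_dP_\delta(b,d)r_d$. Let $\pi$ be the distribution of behavior in the population. Rewards are financed by an equal tax $\rho\cdot\pi$, and everyone enjoys an externality $t\cdot\pi$, where $t\in\R^B$. An individual who chooses $b$ therefore expects
\begin{equation}\label{Eq:Payoff}
\rho_b-\rho\cdot\pi-\gamma_b+t\cdot\pi=v_b+k_b,
\end{equation}
where $v_b=t_b-\gamma_b$ is the \textbf{social value} of her choice and $k_b=\rho_b-t_b-(\rho-t)\cdot\pi$ is a \textbf{net transfer}.

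For any vector of transfers $h\in\R^B$, write
\[
u_h=\max_b\,(v_b+h_b),\qquad w_h=u_h-u_0,\qquad S(h)=\E[u_h].
\]
Let $\beta_h$ be the maximizing behavior and $\pi_b(h)=\Pr[\beta_h=b]$. At $h=0$ everyone is paid exactly her externality and behavior is efficient. I call $p=\pi(0)$ the \textbf{efficient shares}, and write $p(A)$ for the total efficient share of $A\subseteq B$.

\begin{assumption}\label{As:LC}
The distribution of $\gamma$ is log-concave, and no difference $\gamma_a-\gamma_b$ with $a\ne b$ is constant. Every efficient share is positive, and $\pi$ is differentiable at $0$.
\end{assumption}

Assumption \ref{As:LC} is maintained throughout. A log-concave distribution here means any affine image of a distribution with a log-concave density. Costs may thus be correlated, and may be generated by a type of any dimension. The assumption covers Penn and Patty's model, multinomial logit and probit, and the applications in Section \ref{Sec:Apps}.

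\subsection{Policies and Their Losses}

A \textbf{policy} is a vector $k\in\R^B$ that balances the budget: $k\cdot\pi(k)=0$. Let $\K$ be the set of policies, and let $\K_\delta\subseteq\K$ be those that some stakes induce under $\delta$. The \textbf{loss} from a policy is the shortfall in average payoff,
\[
L(k)=S(0)-S(k)=\E[v_{\beta_0}-v_{\beta_k}]\ge0 .
\]

\begin{definition}
A classifier is \textbf{fully responsive} if the matrix $P_\delta$ has rank $|B|$.
\end{definition}

A fully responsive classifier can deliver any expected rewards, so $\K_\delta=\K$. With two behaviors, these are exactly Penn and Patty's non-null classifiers.

\section{Responding to the Stakes: Substitution and Rents}

Let $H$ be the Jacobian of $\pi$ at $0$. For $a\neq b$, the number $c_{ab}=-H_{ab}=-H_{ba}\ge0$ is the rate at which people move from $a$ to $b$ as the reward for $b$ rises. Define
\[
Q(h)=h\cdot Hh=\sum_{\{a,b\}}c_{ab}(h_a-h_b)^2,\qquad
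\Delta(h)=\min_{x\in\R}\sum_bp_b\,|h_b-x| .
\]
For small transfers $h$, the deadweight loss is approximately $Q(h)/2$, the usual Harberger triangle. The amount redistributed, measured from the median recipient, is $\Delta(h)$.

\begin{definition}
The \textbf{rent index} is
\[
\Lambda=\max_{h\text{ nonconstant}}\frac{\Delta(h)^2}{Q(h)} .
\]
\end{definition}

The index is positive and finite (Appendix \ref{Sec:Prelim}) and is measured in money per person. It is large when sizable groups behave differently and few people are on the margin between them. Although it is defined by infinitesimal changes, it governs what a majority can obtain from changes of any size.

\begin{proposition}[Majority Rents]\label{Pr:Rent}
Some policy $k^\circ$ satisfies
\[
\Pr\Big[w_{k^\circ}\ge\frac{\Lambda}{768}\Big]\ge\frac12+\frac1{13000}.
\]
Every policy $k$ satisfies $\Pr[w_k\ge5\Lambda]<\frac12$.
\end{proposition}

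Appendix \ref{Sec:Proofs} contains the proof of this and every later result.

\subsection{A Motivating Example: Two Behaviors}

Suppose that compliance has externality $t$ and that its cost has distribution $F$ and density $f$. Then
\[
\Lambda=\frac{\min\{F(t),1-F(t)\}^2}{f(t)} .
\]
Take costs uniform on $[0,1]$ and $0<t<\frac12$, so that $\Lambda=t^2$. If compliers are paid $x$ less than their externality, a fraction $t-x$ comply, and each noncomplier gains $x(t-x)$. The noncomplying majority chooses $x=t/2$. It gains $\Lambda/4$ per person, and society loses $\Lambda/8$. The next section shows that the loss remains proportional to $\Lambda$, up to constants, when no such calculation is available.

\section{Democratic Stakes}

\subsection{A Supermajority Theorem}

A policy with a large loss must hurt someone. The question is whether its author can confine the damage to a minority. If transfers could be addressed to individuals, he could confine it to as small a minority as he pleased. When transfers must be addressed to behaviors, he cannot.

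\begin{theorem}[Waste Is Unpopular]\label{Th:Super}
Let $0<\varepsilon\le\frac12$. If two policies satisfy
\[
L(k)\ge\frac{800}{\varepsilon^3}\big(\Lambda+L(k')\big),
\]
then at least a fraction $e^{-1/e}-\varepsilon$ of voters strictly prefer $k'$ to $k$. The constant $e^{-1/e}$ cannot be increased, whatever function of $\varepsilon$ replaces $800/\varepsilon^3$. In addition, a strict majority prefers the efficient policy to any $k$ with $L(k)\ge80\Lambda$.
\end{theorem}

In particular, on any ballot that includes the efficient policy, a Condorcet winner loses less than $80\Lambda$.

The difficulty in the proof is that the gain $w_k$ is a difference of two convex functions of the voter's type, so the losers from $k$ do not form a convex set. I replace the quantiles of $w_k$ with a better-behaved object. Starting from $k$, raise transfers as little as possible until each behavior has at least $e^{-s}$ times its efficient share. Let $\zeta(s)$ be the average of the resulting transfers under $p$. Then nearly a fraction $e^{-s}$ of voters, or more, gain no more than $\zeta(s)$ plus a multiple of $\Lambda$. Moreover, $\zeta$ is jointly convex in $s$ and $k$. This convexity, together with budget balance, forces $\zeta(1/e)\le0$ and $\zeta(1)\le-L(k)$.

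\subsection{Electoral Equilibrium}

Each party maximizes its expected plurality. A voter supports the proposal that gives her the higher payoff. The plurality of $k$ over $k'$ is therefore at least
\[
\uM(k,k')=2\Pr[u_k>u_{k'}]-1 .
\]
A positive mass of voters can be indifferent, because two proposals may treat some behavior identically. Following \citet{SZ90} and \citet{DJ05}, I treat the votes of indifferent people as part of the equilibrium, requiring only that they not depend on party labels.

\begin{definition}\label{Def:Eq}
An \textbf{electoral equilibrium} under $\delta$ consists of a Borel function $M$ on $\K_\delta\times\K_\delta$ and a probability distribution $\sigma$ on $\K_\delta$ such that
\begin{itemize}
\item $M(k,k')=-M(k',k)$ and $M(k,k')\ge\uM(k,k')$ for all $k,k'$, and
\item $\int M(k,k')\,\sigma(dk')\le0$ for all $k\in\K_\delta$.
\end{itemize}
\end{definition}

The first condition describes the voters. Given $M$, the parties play a symmetric zero-sum game, and a pair of mixed strategies is a Nash equilibrium exactly when each satisfies the second condition. The welfare bounds below thus cover all Nash equilibria under all such voting rules, including the rule that indifferent voters toss a coin.

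\subsection{Social Welfare}

\begin{theorem}[The Price of Democracy]\label{Th:Main}
There are absolute constants $c_0>0$ and $C<\infty$ with the following properties.
\begin{enumerate}
\item[(a)] If $\delta$ is fully responsive, an electoral equilibrium exists.
\item[(b)] If $\delta$ is fully responsive, every electoral equilibrium satisfies
\[
\sigma\{L\le C\Lambda\}=1\qquad\text{and}\qquad\sigma\{L\ge c_0\Lambda\}\ge c_0 .
\]
Hence the expected loss from the winning policy lies between $c_0^3\Lambda$ and $C\Lambda$.
\item[(c)] For an arbitrary classifier, let $L_\delta=\inf_{k\in\K_\delta}L(k)$. Every electoral equilibrium satisfies $\sigma\{L\le C(\Lambda+L_\delta)\}=1$.
\end{enumerate}
\end{theorem}

The constants do not depend on the number of behaviors, the distribution of costs, the externalities, or the classifier. Those produced by the proof are extremely conservative, so the theorem identifies the order of the loss and does not supply a numerical estimate.

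Part (b) implies that the inefficiency found by Penn and Patty is present with any number of behaviors. With Proposition \ref{Pr:Rent}, it says that competition wastes an amount comparable to the largest rent that a majority could secure.

Part (c) describes what remains of the designer's power. All fully responsive classifiers generate the same electoral game. A designer can push the loss far above $\Lambda$ only by choosing a classifier under which even a benevolent planner would suffer a loss of the same order. He cannot do so merely by selecting categories that set voters against one another.

\begin{remark}
Theorem \ref{Th:Main} also holds if parties maximize the probability of winning. Redefine $\uM(k,k')$ to be $1$ when $\Pr[u_k>u_{k'}]>\frac12$ and $-1$ otherwise, and let $M$ also settle tied elections. The proof is unchanged.
\end{remark}

\section{Three Applications}\label{Sec:Apps}

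\subsection{Many Algorithms, One Election}

Suppose that people face $n$ compliance decisions, each monitored by its own non-null binary classifier with independent noise. Complying on task $j$ has externality $t_j$ and cost $\gamma_j$, and both add across tasks. The costs are independent, with distributions $F_j$ and log-concave densities $f_j$ of full support. Here $B=\{0,1\}^n$. The combined classifier is fully responsive, since its matrix is a Kronecker product of invertible matrices. Parties may attach a separate reward to each of the $2^n$ possible records.

\begin{proposition}\label{Pr:Tasks}
This environment satisfies Assumption \ref{As:LC}, and
\[
\Lambda\le\max_j\frac{F_j(t_j)\,(1-F_j(t_j))}{f_j(t_j)} .
\]
\end{proposition}

Suppose the tasks have the same externality and cost distribution. A separate vote on each reproduces the outcome of \citet{PP23} $n$ times, so the total loss is proportional to $n$. By Theorem \ref{Th:Main}, the total loss from a single election is \emph{bounded independently of $n$}, and the loss per task vanishes. The gain from linking independent decisions recalls \citet{JS07}, but here it arises from ordinary electoral competition, with no specially designed mechanism.

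\subsection{Nonlinear Income Taxes}

Let the behaviors be observed incomes $y_1<\dots<y_m$, with no externalities. A person of type $\theta$ who earns $y$ has pre-tax payoff $y-\theta\psi(y)$, where $\psi$ is strictly increasing and $\theta$ has a log-concave density $f$. Suppose that each income is chosen by a positive mass in the absence of taxes, and let $G_j$ be the share who then earn at most $y_j$. Policies are arbitrary budget-balanced tax schedules. This is a quasilinear version of the Meltzer--Richard economy without the restriction to a flat tax.

\begin{proposition}\label{Pr:Tax}
Put $\psi_j=\psi(y_j)$ and $\theta_j=(y_{j+1}-y_j)/(\psi_{j+1}-\psi_j)$. This environment satisfies Assumption \ref{As:LC}, and
\[
\Lambda=\sum_{j=1}^{m-1}\min\{G_j,1-G_j\}^2\;\frac{\psi_{j+1}-\psi_j}{f(\theta_j)} .
\]
\end{proposition}

Every electoral equilibrium has an expected loss of this order, however fine the grid of incomes. To interpret the sum, let $G$ and $g$ denote the distribution and density of untaxed income, and let $\epsilon(y)$ be the elasticity of income with respect to the net-of-tax rate. The sum is the discrete counterpart of
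\[
\int\frac{\min\{G(y),1-G(y)\}^2}{\epsilon(y)\,y\,g(y)}\,dy .
\]
With a flat tax, the demand for redistribution depends on the gap between mean and median income. With unrestricted schedules, the loss depends on dispersion and elasticity, and it persists when that gap is zero.

\subsection{What Do the Parties Propose?}

Theorem \ref{Th:Main} does not describe the platforms. In one case they can be found explicitly, in the limit of many behaviors. Let $v_1,\dots,v_m$ be independent standard Gumbel variables, so that choices are multinomial logit. Put $\lambda=1/(2\ln2-1)$ and
\[
\Gamma(x)=\lambda\big(x-1+2e^{-(x+1)/2}\big),\qquad -1\le x\le2\ln2-1 .
\]
Let $\sigma_m$ draw a transfer for each behavior independently from the distribution $\Gamma$, and then add the constant that balances the budget. This adapts the independent offers of \citet{Myerson93} to voters who can move toward the better offers.

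\begin{proposition}\label{Pr:Logit}
As $m\to\infty$, $\Lambda\to1$ and the greatest expected plurality attainable against $\sigma_m$ tends to zero. Under $\sigma_m$, the loss converges in probability to
\[
1+\ln(2\ln2-1)\approx0.049 .
\]
\end{proposition}

Thus $\sigma_m$ is an approximate equilibrium in which competition wastes about one twentieth of $\Lambda$.

\section{Conclusion}

Putting the stakes of classification to a vote restrains the designer, but it also lets citizens use the algorithm against one another. This paper has determined the order of the resulting loss.

\paragraph{The Argument.} A majority can profit from a behavioral category only to the extent that people are slow to move into or out of it. Under log-concavity, the rates at which they move at the efficient policy control what every policy can accomplish. Those rates determine both the rent that parties cannot afford to ignore and the level of waste at which a supermajority turns against them. The two have the same order, $\Lambda$.

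\paragraph{Future Directions.} The best constants in Theorem \ref{Th:Main} are unknown, and the examples suggest that they are far more moderate than those in the proof. The analysis also assumes that people who behave alike are classified alike. A classifier that uses fixed personal traits creates categories that no one can leave, and the upper bounds do not apply to it. It would be useful to know how quickly they deteriorate as error rates begin to differ across groups.

\appendix

\section{Proofs}\label{Sec:Proofs}

\subsection{Preliminaries}\label{Sec:Prelim}

Inequalities, minima ($\wedge$), and positive and negative parts of vectors are taken coordinatewise. A scalar added to a vector is added to every coordinate.

Log-concave distributions have finite means, and each $v_a-v_b$ has a density. Ties between behaviors therefore have probability zero, and $S$ is convex and continuously differentiable with gradient $\pi$. The share $\pi_b(h)$ is nondecreasing in $h_b$, nonincreasing in the other coordinates, and unchanged when a constant is added to $h$. Hence $H$, the Hessian of $S$ at $0$, is symmetric, and
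\[
(Hh)_b=\sum_{a\ne b}c_{ab}(h_b-h_a),\qquad g\cdot Hh=\sum_{\{a,b\}}c_{ab}(g_a-g_b)(h_a-h_b).
\]
The coordinates of $Hh$ sum to zero. Write $\|Hh\|_+=\sum_b(Hh)_b^+=\sum_b(Hh)_b^-$. Comparing terms pair by pair gives
\begin{equation}\label{Eq:Trunc}
Q(h\wedge x)\le(h\wedge x)\cdot Hh\quad(x\in\R),\qquad Q\big(\sup_jh^j\big)\le\sum_jQ(h^j).
\end{equation}

The values of $v$ at which $b$ is chosen under $h$ form the translate by $-h$ of a fixed convex cone. Log-concave distributions satisfy $\Pr[(1-\theta)X+\theta Y]\ge\Pr[X]^{1-\theta}\Pr[Y]^\theta$ for convex sets $X,Y$ and $\theta\in(0,1)$ \citep{Prekopa71}. So $\ln\pi_b$ is concave, and it lies below its tangent at $0$:
\begin{equation}\label{Eq:Tangent}
\pi_b(h)\le p_b\exp\big((Hh)_b/p_b\big)\qquad\text{for all }h\in\R^B .
\end{equation}
If $Q(h)=0$, then $Hh=0$, and \eqref{Eq:Tangent} forces $\pi(sh)=p$ for every $s$. Letting $s\to\infty$ shows that $h$ is constant. Thus the kernel of $H$ consists of the constants, and $\Lambda$ is attained, positive, and finite.

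Finally, suppose $h\ge0$ vanishes on a set of efficient share $\alpha$. Then
\begin{equation}\label{Eq:Zero}
\Delta(h)\ge\alpha\,p\cdot h,\qquad\text{and}\qquad\Delta(h)=p\cdot h\ \text{ if }\alpha\ge\tfrac12 .
\end{equation}
The first claim follows from $\sum_bp_b|h_b-x|\ge\alpha|x|+\alpha(p\cdot h-|x|)$. The second holds because $0$ is then a median of $h$.

\subsection{Restoring the Efficient Shares}

\begin{lemma}\label{Le:Top}
For each $h\in\R^B$ and $s\ge0$ there is a least vector $z=z(h,s)$ such that $z\ge h$ and $\pi(z)\ge e^{-s}p$. It has the following properties.
\begin{enumerate}
\item[(a)] $h\le z\le\max_bh_b$, and $\pi_b(z)=e^{-s}p_b$ whenever $z_b>h_b$.
\item[(b)] Each $z_b$ is nondecreasing in $h$, nonincreasing in $s$, and jointly convex in $(h,s)$.
\item[(c)] With $\zeta(s)=p\cdot z(h,s)$,
\[
S(z(h,s))-S(0)=e^{-s}\zeta(s)+\int_0^s\zeta(r)e^{-r}dr,\qquad S(h)-S(0)=\int_0^\infty\zeta(r)e^{-r}dr .
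\]
\item[(d)] For $\eta>0$, $\;p\{b:z_b\ge\zeta(s)+\eta\}\le\sqrt{s\Lambda/\eta}$. Consequently
\begin{equation}\label{Eq:Tail}
\Pr[w_h<\zeta(s)+\eta]\ge e^{-s}\big(1-\sqrt{s\Lambda/\eta}\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The feasible vectors form a closed set that is bounded below and contains the constant vector $\max_bh_b$. The set is closed under minima, because $z_b\le z'_b$ implies $\pi_b(z\wedge z')\ge\pi_b(z)$. So a feasible vector minimizing $\sum_bz_b$ is least.

(a) If $z_b>h_b$ and $\pi_b(z)>e^{-s}p_b$, then lowering $z_b$ slightly preserves feasibility, a contradiction.

(b) Raising $h$ or lowering $s$ shrinks the feasible set. The constraints $z\ge h$ and $\ln\pi_b(z)\ge\ln p_b-s$ define a convex set of triples $(z,h,s)$. An average of two least solutions is therefore feasible for the averaged parameters, and so lies above their least solution.

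(c) For $q\in[0,1]$ let $W(q)=\min\{S(z)-q\,p\cdot z:\ h\le z\le\max_bh_b\}$. This function is concave and Lipschitz. Monotonicity of $S$ gives $W(0)=S(h)$. Also $W(1)=S(0)$, since $S(z)-p\cdot z\ge S(0)$ with equality at constants. Let $q=e^{-s}$. At $z(h,s)$ the gradient $\pi(z)-qp$ is nonnegative, and it vanishes wherever $z_b>h_b$. So $z(h,s)$ attains the minimum, and $W'(q)=-\zeta(s)$ wherever $W$ is differentiable. Integrating over $[e^{-s},1]$ and over $[0,1]$ gives the two identities.

(d) By \eqref{Eq:Tangent}, $Hz\ge-sp$. Put $x=\zeta(s)+\eta$, $g=(x-z)^+=x-z\wedge x$, and $\alpha=p\{z\ge x\}$. By \eqref{Eq:Trunc}, $Q(g)\le-g\cdot Hz\le s\,p\cdot g$. By \eqref{Eq:Zero},
\[
\alpha^2(p\cdot g)^2\le\Delta(g)^2\le\Lambda Q(g)\le s\Lambda\,p\cdot g .
\]
Since $p\cdot g\ge\eta$, we get $\alpha^2\le s\Lambda/\eta$. A person who chooses $b$ under $z$ has $u_h\le u_z=v_b+z_b\le u_0+z_b$. At least $e^{-s}(1-\alpha)$ of the population chooses a behavior with $z_b<x$, which proves \eqref{Eq:Tail}.
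\end{proof}

\begin{lemma}\label{Le:Budget}
Let $k$ be a policy, $L=L(k)$, and $\zeta(s)=p\cdot z(k,s)$. Then
\begin{enumerate}
\item[(a)] $\zeta(s)\le-L\,(es-1)/(e-1)$ for $1/e\le s\le1$;
\item[(b)] $\zeta(s)\le2L/s$ for $0<s\le1$;
\item[(c)] $\int_0^1(\zeta(s)-\zeta(1))e^{-s}ds\le2L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{Le:Top}, $\zeta$ is bounded, convex, and nonincreasing, with $\int_0^\infty\zeta(s)e^{-s}ds=-L$. Jensen's inequality gives $\zeta(1)\le-L$.

Since $z(0,0)=0$, joint convexity gives $z(\theta k,\theta s)\le\theta z(k,s)$ for $0<\theta\le1$. Apply Lemma \ref{Le:Top}(c) to $\theta k$ and change variables:
\[
S(\theta k)-S(0)=\theta\int_0^\infty p\cdot z(\theta k,\theta s)\,e^{-\theta s}ds\le\theta^2\int_0^\infty\zeta(s)e^{-\theta s}ds .
\]
The two ends agree at $\theta=1$, so there the derivative of the left end is at least that of the right end. The former is $k\cdot\pi(k)=0$. Hence
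\begin{equation}\label{Eq:Key}
\int_0^\infty(2-s)\,\zeta(s)\,e^{-s}ds\le0 .
\end{equation}

(a) On $(0,\infty)$ we can write $\zeta(s)=\zeta(\infty)+\int(r-s)^+\nu(dr)$ for a nonnegative measure $\nu$ on $(0,\infty)$ with $\int r\,\nu(dr)<\infty$. Now $\int_0^\infty(2-s)e^{-s}ds=1$, and
\[
\int_0^\infty(2-s)(r-s)^+e^{-s}ds=r-re^{-r}\ge(r-1/e)^+ .
\]
So the left side of \eqref{Eq:Key} is at least $\zeta(1/e)$, and $\zeta(1/e)\le0$. Convexity on $[1/e,1]$ gives (a).

(b) Since $\int_0^\infty(1-s)e^{-s}ds=0$, \eqref{Eq:Key} can be rewritten as
\begin{equation}\label{Eq:Key2}
\int_0^\infty(1-s)\big(\zeta(s)-\zeta(1)\big)e^{-s}ds\le L .
\end{equation}
The integrand is nonnegative. Restricting it to $[0,r]$ with $r\le1$ gives $(\zeta(r)-\zeta(1))\,re^{-r}\le L$. Thus $\zeta(r)\le L(e^r-r)/r\le2L/r$.

(c) Both $1-s$ and $\zeta(s)-\zeta(1)$ are nonincreasing. The average of $1-s$ on $[0,1]$ with weight $e^{-s}$ is $1/(e-1)$. By Chebyshev's integral inequality and \eqref{Eq:Key2}, the integral in (c) is at most $(e-1)L$.
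\end{proof}

\subsection{Redistribution Requires Waste}

The preceding lemmas bound voters' gains from above. To compare two arbitrary policies, we also need to know that a policy with a small loss cannot make many voters much worse off.

\begin{lemma}\label{Le:Leak}
If $y\ge0$ and $\Pr[w_y>0]\le\frac14$, then $(p\cdot y)^2\le64\Lambda\,\E[w_y]$.
\end{lemma}

\begin{proof}
For $r\ge0$ put $q(r)=\Pr[w_y>r]$ and $y^r=z((y-r)^+,\ln2)$. Partition $B$ into three sets.
\begin{itemize}
\item On $B_0=\{b:y^r_b=0\}$ we have $\pi_b(y^r)\le p_b$, because $y^r\ge0$.
\item On $B_1=\{b:y^r_b>(y_b-r)^+\}$ we have $\pi_b(y^r)=p_b/2$.
\item On $B_2=\{b:y^r_b=y_b-r>0\}$, almost everyone choosing $b$ under $y^r$ has $v_b+y_b-r>u_0$. So $\sum_{b\in B_2}\pi_b(y^r)\le q(r)$.
\end{itemize}
Adding the shares gives $1\le p(B_0)+\frac12(1-p(B_0))+q(r)$, so $p\{y^r>0\}\le2q(r)$. Only shares in $B_2$ can exceed their efficient levels, so
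\[
\sum_b(p_b-\pi_b(y^r))^+=\sum_b(\pi_b(y^r)-p_b)^+\le q(r).
\]
By \eqref{Eq:Tangent}, and since $\ln x\ge-2(1-x)^+$ for $x\ge\frac12$, we have $(Hy^r)_b\ge-2(p_b-\pi_b(y^r))^+$. Hence $\|Hy^r\|_+\le2q(r)$, and \eqref{Eq:Trunc} gives $Q(y^r\wedge r)\le2r\,q(r)$.

Let $h=\sup_{j\in\mathbf{Z}}(y^{2^j}\wedge2^j)$. By \eqref{Eq:Trunc},
\[
Q(h)\le2\sum_j2^j\Pr[w_y>2^j]\le4\,\E[w_y].
\]
If $y_b>0$, choosing $2^j\in(y_b/4,y_b/2]$ shows that $h_b\ge y_b/4$. Also $0\le h\le y^0$, so $h$ vanishes on a set of share at least $\frac12$. By \eqref{Eq:Zero}, $(p\cdot y)^2/16\le\Delta(h)^2\le4\Lambda\,\E[w_y]$.
\end{proof}

\begin{lemma}\label{Le:Losers}
Every policy satisfies $\E[w_k^-]\le128\Lambda+21L(k)$.
\end{lemma}

\begin{proof}
Put $L=L(k)$, $z=z(k,1)$, and $Y=w_z-z_{\beta_0}\ge0$. By Lemmas \ref{Le:Top}(c) and \ref{Le:Budget}(c),
\[
\E[Y]=S(z)-S(0)-\zeta(1)=\int_0^1(\zeta(s)-\zeta(1))e^{-s}ds\le2L .
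\]
So $\Pr[Y>16L]\le\frac18$. Since $\zeta(1)\le0$, Lemma \ref{Le:Top}(d) gives $\Pr[z_{\beta_0}>64\Lambda]\le\frac18$. Thus $\Pr[w_z>x]\le\frac14$ for $x=64\Lambda+16L$.

Let $y=(z-x)^+$. Then $w_y=(w_z-x)^+\le y_{\beta_0}+Y$, and Lemma \ref{Le:Leak} applies:
\[
\E[w_y]\le p\cdot y+2L\le8\sqrt{\Lambda\,\E[w_y]}+2L\le\tfrac12\E[w_y]+32\Lambda+2L .
\]
Hence $\E[w_y]\le64\Lambda+4L$. Since $k\le z$, we get $\E[w_k^+]\le x+\E[w_y]\le128\Lambda+20L$. Finally, $\E[w_k^-]=\E[w_k^+]+L$.
\end{proof}

\subsection{The Supermajority Theorem}

\begin{proof}[Proof of Theorem \ref{Th:Super}]
Put $L=L(k)$ and $s=1/e+\varepsilon/3$. Lemma \ref{Le:Budget}(a) gives $\zeta(s)\le-\varepsilon L/2$. Apply \eqref{Eq:Tail} with $\eta=\varepsilon L/4$:
\[
\Pr[w_k<-\varepsilon L/4]\ge e^{-1/e}-\frac\varepsilon3-\sqrt{\frac{4\Lambda}{\varepsilon L}}\ge e^{-1/e}-\frac{2\varepsilon}3 .
\]
By Lemma \ref{Le:Losers} and Markov's inequality,
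\[
\Pr[w_{k'}<-\varepsilon L/4]\le\frac{512\,(\Lambda+L(k'))}{\varepsilon L}\le0.64\,\varepsilon^2\le\frac\varepsilon3 .
\]
Everyone in the first event but not the second strictly prefers $k'$.

For sharpness, take $B=\{0,1\}$, $t=0$, and $\gamma_0=0$, and let $\gamma_1+x$ be standard exponential, with $x>0$ small. Then $\Lambda=(1-e^{-x})^2e^x\to0$ as $x\to0$. Let $k$ pay a reward of $1$ for behavior $1$, financed by the tax $1-e^{-1-x}$. Its loss is $\E[\gamma_1;\,0<\gamma_1<1]\to1-2/e$, so $L(k)/\Lambda\to\infty$. A voter strictly prefers $k'=0$ exactly when $\gamma_1>e^{-1-x}$. The share of such voters tends to $e^{-1/e}$.

For the last claim, Lemma \ref{Le:Budget}(a) gives $\zeta(\frac12)\le-0.209L$. If $L\ge80\Lambda$, then \eqref{Eq:Tail} with $\eta=0.209L$ gives $\Pr[w_k<0]\ge e^{-1/2}(1-33.44^{-1/2})>\frac12$.
\end{proof}

\subsection{Majority Rents}

For $A\subsetneq B$, let $\ell_A=u_0-\max_{b\notin A}v_b$. This is what a person would lose if the behaviors in $A$ were prohibited.

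\begin{lemma}\label{Le:Minority}
There is a set $A$ with $p(A)\le\frac12$ and $\E[\ell_A]\ge\Lambda/128$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $h^*$ attain $\Lambda$ and have median $0$ under $p$. Choose $g$ with $|g|\le p$, $\sum_bg_b=0$, and $g_b=p_b\operatorname{sign}h^*_b$ wherever $h^*_b\neq0$. This is possible because $0$ is a median. Solve $Hh=g$. By Cauchy--Schwarz, $\Delta(h^*)^2=(h^*\cdot Hh)^2\le Q(h^*)Q(h)$, so $Q(h)\ge\Lambda$. Also $Q(h)=g\cdot(h-x)$ for every $x$, so $Q(h)\le\Delta(h)$. After adding a constant and possibly changing sign, we have a vector $h$ with median $0$ such that
\[
|Hh|\le p,\qquad p\cdot h^+\ge\Lambda/2 .
\]
Put $q(x)=p\{h>x\}$.

\emph{Step 2.} Suppose $|H\tau|\le p$ and $\tau\le0$ outside a set $A\ne B$. Then for $r>0$,
\begin{equation}\label{Eq:Stay}
\Pr[\ell_A>r/8]\ge p\{\tau>r\}-\tfrac14\|H\tau\|_+ .
\end{equation}
Indeed, \eqref{Eq:Tangent} and the bound $e^x\le1+2x$ on $[0,1]$ give $\pi_b(-\tau/8)\le p_b+\frac14(H\tau)_b^-$. Sum this over $\{\tau\le r\}$. It follows that, under $-\tau/8$, the share choosing some $b$ with $\tau_b>r$ is at least the right side of \eqref{Eq:Stay}. Each such person has $v_b-\tau_b/8\ge v_a$ for every $a\notin A$.

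\emph{Step 3.} If $q(\Lambda/2)>\frac14$, apply \eqref{Eq:Stay} with $\tau=h$, $A=\{h>0\}$, and $r=\Lambda/2$. Since $\|Hh\|_+\le\frac12$, we get $\Pr[\ell_A>\Lambda/16]\ge\frac18$, which suffices.

\emph{Step 4.} Suppose instead that $q(\Lambda/2)\le\frac14$. Because $q\le\frac12$ on $[0,\infty)$, we have $I=\int_{\Lambda/2}^\infty q(x)\,dx\ge\Lambda/4$. For $x\ge\Lambda/2$, let $\tau^x$ be the least vector with
\[
\tau\ge(h-x)^+,\qquad H\tau\ge-p .
\]
It exists by the argument of Lemma \ref{Le:Top}, since $(H\tau)_b$ is nonincreasing in the coordinates other than $b$ and large constants are feasible. There are three kinds of coordinate.
\begin{itemize}
\item If $\tau^x_b>(h_b-x)^+$, minimality gives $(H\tau^x)_b=-p_b$.
\item If $\tau^x_b=0$, then $(H\tau^x)_b\le0$.
\item If $\tau^x_b=h_b-x>0$, then $(H\tau^x)_b\le(Hh)_b\le p_b$, because $\tau^x\ge h-x$ with equality at $b$.
\end{itemize}
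Thus $|H\tau^x|\le p$ and $\|H\tau^x\|_+\le q(x)$. Coordinates of the first kind have total share at most $\|H\tau^x\|_+$, so $p\{\tau^x>0\}\le2q(x)$.

Let $A=\{\tau^{\Lambda/2}>0\}$, so that $p(A)\le\frac12$. Every $\tau^x$ vanishes outside $A$, since $\tau^x\le\tau^{\Lambda/2}$. Applying \eqref{Eq:Stay} to $\tau^{\Lambda/2+r}$ gives
\[
\Pr[\ell_A>r/8]\ge q(\Lambda/2+2r)-\tfrac14q(\Lambda/2+r).
\]
Integrating over $r>0$ gives $8\,\E[\ell_A]\ge I/2-I/4\ge\Lambda/16$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Rent}]
Take $A$ from Lemma \ref{Le:Minority}. We first tax the behaviors in $A$ and rebate the proceeds. Let $h$ equal $-N$ on $A$ and $0$ elsewhere. As $N\to\infty$, $S(0)-S(h)\to\E[\ell_A]$, so fix $N$ with $S(0)-S(h)\ge\frac e3\E[\ell_A]$. The vector $z=z(h,1)$ is nonpositive and vanishes outside $A$. Lemma \ref{Le:Top}(b,c) and Jensen's inequality give $p\cdot z\le S(h)-S(0)$. The revenue is therefore
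\[
R=-z\cdot\pi(z)\ge-\frac{p\cdot z}{e}\ge\frac{\E[\ell_A]}3\ge\frac\Lambda{384} .
\]
The vector $k^\circ=z+R$ is a policy, and $w_{k^\circ}\ge R-\ell_A$.

It remains to show that $\ell_A$ is small for more than half the voters. Let $T$ vanish outside $A$ and satisfy $(HT)_b=p_b$ on $A$. It exists because $Q$ is positive definite on vectors vanishing outside $A$. Any coordinate minimizing $T$ has $(HT)_b\le0$, so $T>0$ on $A$. By \eqref{Eq:Zero}, $Q(T)=p\cdot T=\Delta(T)$, whence $p\cdot T\le\Lambda$. The set $A'=\{b\in A:T_b\le4\Lambda\}$ therefore has $p(A')\ge p(A)-\frac14$.

Let $s>0$. Under the transfers $-sT$, people switch only to behaviors with smaller $T$. So those with $\beta_0\in A'$ end up in $A'$ or outside $A$. By \eqref{Eq:Tangent}, at most $e^{-s}p(A')$ end up in $A'$. The rest have $\ell_A\le4s\Lambda$. Adding those with $\beta_0\notin A$,
\[
\Pr[\ell_A\le4s\Lambda]\ge1-p(A)+(1-e^{-s})\big(p(A)-\tfrac14\big)\ge\tfrac12+\tfrac14(1-e^{-s}).
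\]
Taking $s=1/3072$ proves the first claim.

For the second, use $\zeta(1/e)\le0$ in \eqref{Eq:Tail}. It gives $\Pr[w_k<5\Lambda]\ge e^{-1/e}(1-(5e)^{-1/2})>\frac12$.
\end{proof}

\subsection{The Price of Democracy}

\begin{proof}[Proof of Theorem \ref{Th:Main}(c)]
Let $K=800\cdot40^3$. Since $e^{-1/e}-\frac1{40}>\frac23$, Theorem \ref{Th:Super} gives
\begin{equation}\label{Eq:Third}
L(k)\ge K(\Lambda+L(k'))\quad\Longrightarrow\quad M(k',k)\ge\tfrac13 .
\end{equation}
Put $x_j=(2K)^j(\Lambda+L_\delta)$ and $q_j=\sigma\{L\le x_j\}$ for $j\ge1$. Consider a deviation to $k'\in\K_\delta$ with $L(k')\le L_\delta+\Lambda$. By \eqref{Eq:Third} and $|M|\le1$, it earns at least $\frac13(1-q_1)-q_1$. Hence $q_1\ge\frac14$.

By antisymmetry, the nonpositive function $k\mapsto\int M(k,k')\sigma(dk')$ has integral zero, so it vanishes $\sigma$-almost everywhere. Let $U=\{L>x_{j+1}\}$. The integral of $M$ over $U\times U$ is also zero. Therefore, by \eqref{Eq:Third},
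\[
0=\int_U\int_{U^c}M(k,k')\,\sigma(dk')\,\sigma(dk)\le\sigma(U)\big(-\tfrac13q_j+q_{j+1}-q_j\big).
\]
So $q_{j+1}<1$ implies $q_{j+1}\ge\frac43q_j$. Since $\frac14(\frac43)^5>1$, we must have $q_6=1$. Take $C=(2K)^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}(b)]
The upper bound is part (c) with $L_\delta=0$. For the lower bound, put $a=1/768$ and $\kappa=1/13000$. Fix $s\in(0,1]$ with $s+\sqrt{2s/a}\le\kappa/2$.

Suppose $L(k)\le as\Lambda/4$. Lemma \ref{Le:Budget}(b) gives $\zeta(s)\le a\Lambda/2$, and \eqref{Eq:Tail} with $\eta=a\Lambda/2$ gives $\Pr[w_k<a\Lambda]\ge1-\kappa/2$. By Proposition \ref{Pr:Rent}, at least $\frac12+\frac\kappa2$ of the voters strictly prefer $k^\circ$ to $k$. So $M(k^\circ,k)\ge\kappa$.

Let $q=\sigma\{L>as\Lambda/4\}$. The deviation to $k^\circ$ earns at least $\kappa(1-q)-q$, so $q\ge\kappa/(1+\kappa)$. Take $c_0=\min\{as/4,\ \kappa/(1+\kappa)\}$. The parties randomize independently, so with probability at least $c_0^2$ both proposals lose at least $c_0\Lambda$.
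\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}(a)]
\emph{Step 1: Reduction to a compact set.} Policies are uniformly bounded above, since $\E[v_b]+k_b\le S(k)\le S(0)$. Hence $\K^N=\{k\in\K:k\ge-N\}$ is compact. I claim that for some $N$, every policy lies coordinatewise below a member of $\K^N$.

Otherwise, choose for each $n$ a policy $k^n$ lying below no member of $\K^n$. Along a subsequence, $k^n_b\to-\infty$ on a nonempty set $A$, and $k^n_b\to k_b\in\R$ outside $A$. Budget balance gives $\max_bk^n_b\ge0$, so $A\ne B$. Choose $x<\min_{b\notin A}k_b$ and put $k_b=x$ on $A$. For $b\in A$ we have $\pi_b(k^n)\le\Pr[\max_a(v_b-v_a)\ge-k^n_b]$, so integrability gives $k^n_b\pi_b(k^n)\to0$. Passing to the limit in $k^n\cdot\pi(k^n)=0$ shows that $k$ would balance the budget if the behaviors in $A$ were prohibited. There are two cases.
\begin{itemize}
\item A positive mass chooses $A$ under $k$. These people receive a smaller transfer than they would under the prohibition, so $k\cdot\pi(k)<0$. The policy $k-k\cdot\pi(k)$ then lies above $k^n$ for large $n$.
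\item Almost no one chooses $A$ under $k$. Then, for large $n$, raising the $A$-coordinates of $k^n$ to $x-1$ changes almost no one's behavior, and so yields a policy above $k^n$.
\end{itemize}
In both cases the new policies are bounded below independently of $n$, a contradiction.

\emph{Step 2: Finite approximation.} This is a symmetric version of the argument of \citet{SZ90}. By Fatou's lemma, $\uM$ is lower semicontinuous. Also $\uM(k,k')+\uM(k',k)\le0$, so the antisymmetric function $M_0(k,k')=\frac12(\uM(k,k')-\uM(k',k))$ satisfies $M_0\ge\uM$. Take finite sets increasing to a dense subset of $\K^N$, and let $\sigma_n$ be an optimal strategy in the game $M_0$ on the $n$th set. Then $\int M_0(k,\cdot)\,d\sigma_n\le0$ on that set, with equality on the support of $\sigma_n$.

Pass to a subsequence along which $\sigma_n\to\sigma$ weakly and the signed measures $M_0\,d(\sigma_n\otimes\sigma_n)$ converge weakly. Since $|M_0|\le1$, their limit has a bounded density $M$ with respect to $\sigma\otimes\sigma$. Almost everywhere, $M$ is antisymmetric, and $M\ge\uM$ by lower semicontinuity. Replacing $M$ by $M_0$ on a symmetric null set makes both properties hold everywhere on $\K^N\times\K^N$. Each of the signed measures has first marginal zero, so $\int M(k,\cdot)\,d\sigma=0$ for $\sigma$-almost every $k$.

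Lower semicontinuity also gives $\int\uM(k,\cdot)\,d\sigma\le0$, first on the dense subset and then on all of $\K^N$. Step 1 extends this to $\K$, because $\uM$ is nondecreasing in its first argument.

Let $Z$ be the $\sigma$-null set of policies that lie outside $\K^N$ or have $\int M(k,\cdot)\,d\sigma\ne0$. For $k\in Z$ and $k'\notin Z$, set $M(k,k')=\uM(k,k')=-M(k',k)$. On $Z\times Z$, set $M=M_0$. Then $(M,\sigma)$ satisfies Definition \ref{Def:Eq}.
\end{proof}

\subsection{The Applications}

\begin{proof}[Proof of Proposition \ref{Pr:Tasks}]
Costs are a linear image of a vector with a log-concave density of full support. So their differences are nonconstant and all efficient shares are positive. Let $\varepsilon=\max_b|h_b|$. Under $h$, a person departs from efficient behavior only on tasks with $|t_j-\gamma_j|\le2\varepsilon$. The mass with two or more such tasks is $O(\varepsilon^2)$. Since each $f_j$ is continuous, $\pi$ is differentiable at $0$. If $a$ and $b$ differ only on task $j$, then $c_{ab}$ is $f_j(t_j)$ times the efficient probability of their common choices on the other tasks. All other $c_{ab}$ vanish. Thus
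\[
Q(h)=\sum_jf_j(t_j)\,\E_p[(\partial_jh)^2],
\]
where $\partial_jh$ is the change in $h$ from complying on task $j$. For a function of independent variables, the variance is at most the sum of the expected conditional variances in each variable \citep{ES81}. Hence
\[
\Delta(h)^2\le\mathrm{Var}_p(h)\le\sum_jF_j(t_j)(1-F_j(t_j))\,\E_p[(\partial_jh)^2].
\]
Comparing the two displays proves the bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Tax}]
Costs are affine in $\theta$ with distinct slopes. Since every share is positive, the cutoffs $\theta_1>\dots>\theta_{m-1}$ lie in the interior of the support of $f$, where $f$ is continuous and positive. A small $h$ moves $\theta_j$ by $(h_{j+1}-h_j)/(\psi_{j+1}-\psi_j)$. So $\pi$ is differentiable at $0$, and
\[
Q(h)=\sum_j\frac{f(\theta_j)}{\psi_{j+1}-\psi_j}\,(h_{j+1}-h_j)^2 .
\]
Centering $h$ at its value at a median income gives $\Delta(h)\le\sum_j\min\{G_j,1-G_j\}\,|h_{j+1}-h_j|$, with equality for monotone $h$. The Cauchy--Schwarz inequality gives the formula, and an increasing $h$ attains it.
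\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Logit}]
Write $\langle\cdot\rangle$ for the average over behaviors. Here $\pi_b(h)$ is proportional to $e^{h_b}$, and $S(h)-S(0)=\ln\langle e^h\rangle$. So $Q(h)=\mathrm{Var}_p(h)\ge\Delta(h)^2$. Taking $h=1$ on $\lfloor m/2\rfloor$ behaviors, $h=-1$ on as many others, and $h=0$ on any remaining one shows that $1-1/m\le\Lambda\le1$. Every policy satisfies $\langle ke^k\rangle=0$ and $\langle e^k\rangle=e^{-L(k)}\le1$.

A voter's ranking of $k$ and $k'$ is determined by the behavior she would choose under their coordinatewise maximum. Awarding all indifferent voters to $k$ gives
\[
M(k,k')\le\frac{\langle\chi(k,k')\rangle}{\langle e^{\max(k,k')}\rangle},\qquad
\chi(x,x')=\begin{cases}e^x&\text{if }x\ge x',\\-e^{x'}&\text{if }x<x'.\end{cases}
\]
Let $X\sim\Gamma$ and $\Phi(x)=\E[\chi(x,X)]$. On the support of $\Gamma$,
\[
\Phi'(x)=e^x(\Gamma(x)+2\Gamma'(x))=\lambda(x+1)e^x .
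\]
At the upper endpoint $x=1/\lambda$ we have $\Phi(x)=e^x=\lambda xe^x$, so $\Phi(x)=\lambda xe^x$ throughout the support. Above the support $\Phi(x)=e^x$, and below it $\Phi(x)=-\lambda/e$. Hence $\Phi(x)\le\lambda xe^x$ for all $x$. Moreover $\E[e^X]=-\Phi(-1)=\lambda/e$. Antisymmetry of $\chi$ off the diagonal gives $\E[\Phi(X)]=0$, that is, $\E[Xe^X]=0$. By the law of large numbers, the balancing constant tends to $0$ and the loss tends to $-\ln(\lambda/e)$, both in probability.

Fix $\varepsilon>0$ and any policy $k$, and draw $k'$ from $\sigma_m$ using the independent variables $X_b$. With probability tending to one, $k'_b\ge X_b-\varepsilon$ for all $b$. On that event the denominator above is at least $e^{-1-\varepsilon}$. Since $\chi$ is nonincreasing in $x'$, the numerator is at most $\langle\chi(k,X-\varepsilon)\rangle$, whose mean is
\[
e^{-\varepsilon}\langle\Phi(k+\varepsilon)\rangle\le\lambda\langle(k+\varepsilon)e^k\rangle\le\lambda\varepsilon .
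\]
The terms $\chi(k_b,X_b-\varepsilon)$ are independent, and each has range at most $8/e$ whatever $k_b$ is. By Chebyshev's inequality, the expected plurality of $k$ is at most $(\lambda+1)\varepsilon e^{1+\varepsilon}+o(1)$, uniformly in $k$. Since $\varepsilon$ is arbitrary, and $\sigma_m$ earns zero against itself, the claim follows.
\end{proof}

\end{document}
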